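\documentclass[pra,aps,amssymb,onecolumn,noshowpacs]{revtex4-1}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\begin{document}

\title{Controlled-phase gates by neutral Rydberg atoms: the exact lifetime limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg-state decay gives a two-atom gate an error $\eta/(V\tau)$, where $V$ is the interaction, $\tau$ is the Rydberg lifetime, and $\eta$ depends on the protocol. For the controlled-Z gate, the smallest possible $\eta$ has been known only to lie between $1+\pi/2$ and $\pi$. We prove that it equals $\pi$, both for a van der Waals shift and for a F\"orster resonance with one addressed pair state. The proof allows pulses of any strength, shape, and duration, and any number of auxiliary levels. It extends to arbitrary controlled phases, to multichannel interactions, and to a nonperturbative bound on the gate fidelity. When both pair states of a F\"orster resonance are addressed, we raise the lower bound for the controlled-Z gate from $\pi/2$ to $\pi\sqrt{2/3}$, and we construct a gate with $\eta\approx2.88<\pi$ by using a spectator spin in each atom.
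\end{abstract}
\maketitle

\section{Introduction}\label{sec01}
A quantum computer needs entangling gates whose errors lie well below the threshold of error correction. In neutral-atom arrays these gates rely on Rydberg states~\cite{Jaksch2000,Saffman2010}, which interact strongly but also decay. Laser noise and atomic motion can be reduced by better hardware, whereas the decay belongs to the very states that supply the interaction. The least decay that a gate must suffer is therefore a basic figure of merit for the platform.

\subsection{Fidelity of Rydberg gates}
Shi~\cite{Shi2022} sorted Rydberg gates into three classes, based on blockade, on multi-atom Rydberg excitation, and on antiblockade, and compared their theoretical fidelities. The largest two-qubit fidelity in that comparison is $99.995\%$, for the dark-state gate of Ref.~\cite{Petrosyan2017}. Shi concluded that the decay error can be reduced but never removed. A comparison of known protocols, however, cannot tell how far the reduction can go.

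With $\hbar=1$, the decay error can be written as $\eta/(V\tau)$, where $V$ is the interaction strength and $\tau$ is the Rydberg lifetime. For the controlled-Z~(C$_{\text{Z}}$) gate, the values collected in Ref.~\cite{Cole2025} are $\eta\approx38$ for the dark-state gate, $11\pi/8$ for an asymmetric detuned gate, and about $3.4$ for the shaped pulses of Ref.~\cite{Poole2025}. The smallest is $\eta=\pi$, for the interaction gate of Ref.~\cite{Jaksch2000} with fast pulses.

\subsection{Lower bounds on the decay error}
Wesenberg {\it et al.}~\cite{Wesenberg2007} bounded $\eta$ by comparing the rate of entanglement generation with the Rydberg population. Doultsinos, Delakouras, and Petrosyan~\cite{DDP2025} refined this method and proved that preparing one maximally entangled state with an energy shift requires $\eta\geq1+\pi/2\approx2.57$. Their bound is tight for state preparation. For gates their numerical optimization found nothing below $\pi$, and the gap remained open.

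Norrell {\it et al.}~\cite{Norrell2026} obtained the same bound for a F\"orster resonance in which one pair state is addressed. When both pair states are addressed they found $\eta\geq\pi/2$, which is reached by a gate of the $\sqrt{i\text{SWAP}}$ type. Two such gates are needed for a C$_{\text{Z}}$ gate, which again costs $\pi$.

A complementary problem has infinite interaction and a limited Rabi frequency. Zhao {\it et al.}~\cite{Zhao2026} recently solved it to within $0.16\%$ for a global drive.

\subsection{Results: an overview}
We close the gap between $1+\pi/2$ and $\pi$ for the C$_{\text{Z}}$ gate. In the case with two addressed pair states, we improve both the lower bound and the best gate. The results are listed in Table~\ref{table1}.

The bounds in Refs.~\cite{Wesenberg2007,DDP2025,Norrell2026} follow the entanglement of one input state. We keep their strategy of bounding a rate by the Rydberg population, but we apply it to an overlap that involves all four input states at once.

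\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Interaction & Earlier lower bound & Best earlier gate & This work\\ \hline
Energy shift & $1+\pi/2$~\cite{DDP2025} & $\pi$ & $\eta_{\min}=\pi$ (Sec.~\ref{sec03})\\ \hline
F\"orster, one pair state addressed & $1+\pi/2$~\cite{Norrell2026} & $\pi$ & $\eta_{\min}=\pi$ (Sec.~\ref{sec03})\\ \hline
F\"orster, both pair states addressed & $\pi/2$~\cite{Norrell2026} & $\pi$ & $2.56<\eta_{\min}<2.88$ (Sec.~\ref{sec05})\\ \hline
\end{tabular}
\caption{Decay coefficient of the C$_{\text{Z}}$ gate, where $\eta_{\min}$ is the infimum over all protocols. The earlier gates are recalled in Sec.~\ref{sec03D}. The upper bound in the last row uses a spectator spin in each atom; the lower bounds hold with or without it.\label{table1}}
\end{table}

Section~\ref{sec02} sets up the model and the overlap. Section~\ref{sec03} derives the minimal Rydberg time, and Sec.~\ref{sec04} turns it into a bound on the fidelity. Section~\ref{sec05} treats two addressed pair states. Sections~\ref{sec06} and~\ref{sec07} give the remaining problems and the conclusions.

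\section{Basics}\label{sec02}
This section specifies the allowed protocols and the quantities used to compare them.

\subsection{Atomic levels and Rydberg interactions}\label{sec02A}
Atoms A and B have state spaces $\mathcal{H}_{\text{A}}$ and $\mathcal{H}_{\text{B}}$ of any finite dimension. Each contains the stable qubit states $|0\rangle$ and $|1\rangle$, any number of other stable states, and any number of Rydberg states. The projectors onto these Rydberg states are $\hat n_{\text{A}}$ and $\hat n_{\text{B}}$.

The interaction may also transfer both atoms to further Rydberg levels, from which only the interaction brings them back. We call these pair states partner states and denote their span by $\mathcal{H}_{\text{p}}$. On $(\mathcal{H}_{\text{A}}\otimes\mathcal{H}_{\text{B}})\oplus\mathcal{H}_{\text{p}}$ the Hamiltonian is
\begin{equation}
\hat H(t)=\begin{pmatrix}\hat H_{\text{A}}+\hat H_{\text{B}}+\hat W&\hat J^\dag\\ \hat J&\hat H_{\text{p}}\end{pmatrix},\qquad
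\hat W=\hat n_{\text{A}}\hat n_{\text{B}}\hat W\hat n_{\text{A}}\hat n_{\text{B}},\qquad \hat J=\hat J\hat n_{\text{A}}\hat n_{\text{B}}.\label{model}
\end{equation}
Every term may be a piecewise continuous function of time. The single-atom Hamiltonians $\hat H_{\text{A(B)}}$ and the Hamiltonian $\hat H_{\text{p}}$ are unrestricted, and instantaneous single-atom rotations are also allowed.

We assume only that, at all times, the spectrum of $\hat W$ lies in an interval of length $W$ that contains zero, and that $\|\hat J\|\leq J$. The interaction scale is then
\begin{equation}
\mathcal{V}=\sqrt{W^2+J^2}.
\end{equation}
There are two standard cases.
\begin{itemize}
\item[(i)] For an energy shift $\pm V|rr\rangle\langle rr|$, we have $(W,J)=(V,0)$.
\item[(ii)] For a F\"orster interaction $V|r_1r_2\rangle\langle r_3r_4|+\text{H.c.}$ in which only $|r_1\rangle$ and $|r_2\rangle$ are addressed, we have $(W,J)=(0,V)$, whatever the energy defect.
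\end{itemize}
In both cases $\mathcal{V}=V$. No relation between the Rabi frequencies, the detunings, and $V$ is imposed, so coherent two-atom gates in all three regimes of Ref.~\cite{Shi2022} are included.

\subsection{Time spent in Rydberg states}
Let $|\psi_{jk}(t)\rangle$ be the state that evolves from $|jk\rangle$, where $j,k\in\{0,1\}$. A controlled-phase gate of duration $T$ has $|\psi_{jk}(T)\rangle=e^{i\theta_{jk}}|jk\rangle$. Its angle $\theta\in[0,\pi]$ is defined by
\begin{equation}
\cos\theta=\cos(\theta_{00}+\theta_{11}-\theta_{01}-\theta_{10}),
\end{equation}
and $\theta=\pi$ gives the C$_{\text{Z}}$ gate up to single-qubit phases.

Let $p_{jk}(\alpha,\beta)$ be the probability that, in $|\psi_{jk}\rangle$, atoms A and B have Rydberg occupations $\alpha,\beta\in\{0,1\}$. Partner states count as $(1,1)$. Write $P^{\text{A}}_{jk}$ and $P^{\text{B}}_{jk}$ for the means of $\alpha$ and $\beta$. The average number of Rydberg atoms and the Rydberg time are
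\begin{equation}
\bar N=\frac14\sum_{j,k}\left(P^{\text{A}}_{jk}+P^{\text{B}}_{jk}\right),\qquad T_R=\int_0^T\bar N\,dt.
\end{equation}
To first order in $1/\tau$ the decay error is $T_R/\tau$, so $\eta=VT_R$.

Since $\bar N$ is a trace over the input space, it does not depend on the input basis. Results on $T_R$ therefore carry over to gates that differ by single-qubit rotations, such as the CNOT.

\subsection{An overlap of four wavefunctions}\label{sec02C}
Write $|\psi_{jk}\rangle=|u_{jk}\rangle\oplus|f_{jk}\rangle$, with $|f_{jk}\rangle\in\mathcal{H}_{\text{p}}$. Take two formal copies A$_0$, A$_1$ of atom A and two copies B$_0$, B$_1$ of atom B, and place $|u_{jk}\rangle$ on the pair A$_j$B$_k$. The vectors
\begin{equation}
|\Phi\rangle=|u_{00}\rangle_{\text{A}_0\text{B}_0}|u_{11}\rangle_{\text{A}_1\text{B}_1},\qquad
|\Phi'\rangle=|u_{01}\rangle_{\text{A}_0\text{B}_1}|u_{10}\rangle_{\text{A}_1\text{B}_0}
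\end{equation}
belong to the same four-atom space. We define
\begin{equation}
x=\text{Re}\langle\Phi'|\Phi\rangle=\cos\varphi,\qquad \varphi\in[0,\pi].
\end{equation}
The two vectors coincide at $t=0$, so $\varphi(0)=0$. A controlled-phase gate ends with $\varphi(T)=\theta$.

The control fields act identically on $|\Phi\rangle$ and $|\Phi'\rangle$, so they drop out of the equation of motion:
\begin{equation}
\dot x=\text{Im}\langle\Phi'|\hat K|\Phi\rangle+\text{Re}\sum_{j,k}D_{jk},\qquad
\hat K=\hat W_{00}+\hat W_{11}-\hat W_{01}-\hat W_{10}.\label{eom}
\end{equation}
Here $\hat W_{jk}$ is $\hat W$ acting on A$_j$B$_k$, and $D_{jk}$ is $\langle\Phi'|\Phi\rangle$ with $|u_{jk}\rangle$ replaced by $-i\hat J^\dag|f_{jk}\rangle$. Instantaneous single-atom rotations likewise leave $x$ unchanged.

Contracting several copies of a state is a standard way to form local invariants~\cite{Grassl1998}, and symmetries of a doubled system have been used to bound gate durations~\cite{Wiedmann2025}. Reference~\cite{Zhao2026} used a related overlap, between a blockaded pair and two noninteracting atoms under the same drive, which must also change from $+1$ to $-1$. The new step here is a sharp bound on $\dot\varphi$ that is linear in $\bar N$.

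\section{Minimal Rydberg time of a controlled-phase gate}\label{sec03}
\subsection{The bound}
We will show that, for any four normalized states $|\psi_{jk}\rangle$, Eq.~(\ref{eom}) implies
\begin{equation}
|\dot x|\leq\mathcal{V}\bar N\sqrt{1-x^2}.\label{rate}
\end{equation}
This says that $|\dot\varphi|\leq\mathcal{V}\bar N$ whenever $0<\varphi<\pi$. For $\theta>0$, integrate from the last time at which $\varphi=0$ to the first later time at which $\varphi=\theta$. It follows that {\it every controlled-phase gate of angle $\theta$ in the model of Eq.~(\ref{model}) obeys}
\begin{equation}
T_R\geq\theta/\mathcal{V}.\label{main}
\end{equation}

The proof of Eq.~(\ref{rate}) has two steps. We first bound the contribution to $\dot x$ from each pattern of Rydberg occupations, and then sum over the patterns.

\subsection{Contribution from one pattern of Rydberg occupations}\label{sec03B}
The four-atom space splits into 16 orthogonal sectors $s=(\alpha_0,\alpha_1,\beta_0,\beta_1)$, where $\alpha_j$ and $\beta_k$ are the Rydberg occupations of A$_j$ and B$_k$. The operator $\hat K$ preserves each sector. Let $|\Phi_s\rangle$ and $|\Phi'_s\rangle$ be the components in sector $s$, and define
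\begin{equation}
x_s=\text{Re}\langle\Phi'_s|\Phi_s\rangle,\qquad v_s=\|\Phi_s\|^2\|\Phi'_s\|^2,\qquad w_s=\prod_{j,k}p_{jk}(\alpha_j,\beta_k).
\end{equation}
Then $x=\sum_sx_s$ and $x_s^2\leq v_s\leq w_s$.

Call the pair $(j,k)$ active if $\alpha_j=\beta_k=1$. The number of active pairs is
\begin{equation}
\ell_s=(\alpha_0+\alpha_1)(\beta_0+\beta_1)\in\{0,1,2,4\}.
\end{equation}
Within sector $s$, only active pairs contribute to Eq.~(\ref{eom}).

{\it The term with $\hat K$.--} We have
\begin{equation}
\|\hat K\Phi_s\|\leq W\sqrt{\ell_s}\,\|\Phi_s\|.\label{Kbound}
\end{equation}
Indeed, $\hat K$ vanishes for $\ell_s=0$, and it equals $\pm\hat W_{jk}$ for $\ell_s=1$. For $\ell_s=2$, the two active pairs share an atom and so enter $\hat K$ with opposite signs. The difference of two Hermitian operators with spectra in the same interval of length $W$ has norm at most $W$. For $\ell_s=4$, $\hat K$ is a sum of two such differences and has norm at most $2W$.

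Because $\langle\Phi_s|\hat K|\Phi_s\rangle$ is real, we may replace $|\Phi'_s\rangle$ by $|\Phi'_s\rangle-x_s|\Phi_s\rangle/\|\Phi_s\|^2$ in $\text{Im}\langle\Phi'_s|\hat K|\Phi_s\rangle$. The new vector has squared norm $(v_s-x_s^2)/\|\Phi_s\|^2$. Therefore
\begin{equation}
\left|\text{Im}\langle\Phi'_s|\hat K|\Phi_s\rangle\right|\leq W\sqrt{\ell_s}\sqrt{v_s-x_s^2},\label{termW}
\end{equation}
which also holds trivially when $\Phi_s=0$.

{\it The terms with partner states.--} For a pair $e=(j,k)$, let $\kappa_e=\|f_{jk}\|^2/p_{jk}(1,1)\in[0,1]$, with $\kappa_e=0$ if the denominator vanishes. In the following, $e$ and $e'$ run over the active pairs, so that $v_s=w_s\prod_e(1-\kappa_e)$.

The part $D_{e,s}$ of $D_e$ in sector $s$ is bounded by the product of the norms of its four factors:
\begin{equation}
|D_{e,s}|^2\leq J^2w_s\,\kappa_e\prod_{e'\neq e}(1-\kappa_{e'}).
\end{equation}
For independent events with probabilities $\kappa_e$, the probabilities that none occurs and that exactly one occurs add up to at most 1. Hence $\sum_e|D_{e,s}|^2\leq J^2(w_s-v_s)$, and
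\begin{equation}
\sum_e|D_{e,s}|\leq J\sqrt{\ell_s}\sqrt{w_s-v_s}.\label{termJ}
\end{equation}

Adding Eqs.~(\ref{termW}) and~(\ref{termJ}) and using the Cauchy--Schwarz inequality in each sector, we obtain
\begin{equation}
|\dot x|\leq\mathcal{V}\sum_s\sqrt{\ell_s}\sqrt{w_s-x_s^2}.\label{sectors}
\end{equation}

\subsection{Sum over the patterns}\label{sec03C}
If the occupations of the A atoms were independent of those of the B atoms, the mean of $\ell_s$ would be quadratic in the Rydberg populations. In entangled states the occupations can be correlated. We now show that an uncorrelated distribution can nevertheless be used: {\it for any four distributions $p_{jk}$, there is a probability distribution $R_s$, positive wherever $w_s>0$, such that}
\begin{equation}
\sum_{s:\,w_s>0}\frac{w_s}{R_s}\leq1,\qquad \sum_sR_s\ell_s\leq\bar N^2.\label{lemma}
\end{equation}

{\it Construction.--} Fix $k$. Label the two values of the first index as $j$ and $j'$ so that $P^{\text{B}}_{jk}\leq P^{\text{B}}_{j'k}$; this labeling may depend on $k$. Factor $p_{jk}$ into a marginal and a conditional distribution,
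\begin{equation}
p_{jk}(\alpha,\beta)=\nu_k(\beta)\,q_k(\alpha|\beta),
\end{equation}
where $q_k(\cdot|\beta)$ is an arbitrary distribution if $\nu_k(\beta)=0$. Then
\begin{equation}
\mu_k(\alpha_0,\alpha_1)=\sum_\beta q_k(\alpha_j|\beta)\,p_{j'k}(\alpha_{j'},\beta)\label{mu}
\end{equation}
is a probability distribution. We take
\begin{equation}
R_s=\mu(\alpha_0,\alpha_1)\,\nu_0(\beta_0)\,\nu_1(\beta_1),\qquad \mu=\frac{\mu_0+\mu_1}{2}.
\end{equation}

{\it First inequality.--} By construction, $w_s$ is $\nu_0(\beta_0)\nu_1(\beta_1)$ times the $\beta_0$ term in the sum for $\mu_0$ times the $\beta_1$ term in the sum for $\mu_1$. So $w_s>0$ implies $R_s>0$. Moreover, at fixed $(\alpha_0,\alpha_1)$,
\begin{equation}
\sum_{\beta_0,\beta_1:\,w_s>0}\frac{w_s}{\nu_0(\beta_0)\nu_1(\beta_1)}\leq\mu_0\mu_1\leq\mu^2.
\end{equation}
Dividing by $\mu$ and summing over the $(\alpha_0,\alpha_1)$ with $\mu>0$ gives the first inequality in Eq.~(\ref{lemma}).

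{\it Second inequality.--} Under $\mu_k$, the mean of $\alpha_{j'}$ is $P^{\text{A}}_{j'k}$, and the mean of $\alpha_j$ is
\begin{equation}
P^{\text{A}}_{jk}+\left(P^{\text{B}}_{j'k}-P^{\text{B}}_{jk}\right)\left[q_k(1|1)-q_k(1|0)\right]\leq P^{\text{A}}_{jk}+P^{\text{B}}_{j'k}-P^{\text{B}}_{jk}.
\end{equation}
Under $\nu_k$, the mean of $\beta_k$ is $P^{\text{B}}_{jk}$. Consequently,
\begin{equation}
\langle\alpha_0+\alpha_1\rangle_{\mu_k}+2\langle\beta_k\rangle_{\nu_k}\leq P^{\text{A}}_{0k}+P^{\text{A}}_{1k}+P^{\text{B}}_{0k}+P^{\text{B}}_{1k}.
\end{equation}
Averaging over $k=0,1$ gives $\langle\alpha_0+\alpha_1\rangle_R+\langle\beta_0+\beta_1\rangle_R\leq2\bar N$. Under $R$, the variables $(\alpha_0,\alpha_1)$ are independent of $(\beta_0,\beta_1)$, so
\begin{equation}
\sum_sR_s\ell_s=\langle\alpha_0+\alpha_1\rangle_R\,\langle\beta_0+\beta_1\rangle_R\leq\bar N^2.
\end{equation}
This proves Eq.~(\ref{lemma}).

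{\it Completion of the proof.--} Sectors with $w_s=0$ contribute neither to $x$ nor to Eq.~(\ref{sectors}), and we omit them. The Cauchy--Schwarz inequality gives $x^2\leq\sum_sx_s^2/R_s$. Applying it also to Eq.~(\ref{sectors}), we find
\begin{equation}
\dot x^2\leq\mathcal{V}^2\left(\sum_sR_s\ell_s\right)\left(\sum_s\frac{w_s}{R_s}-\sum_s\frac{x_s^2}{R_s}\right)\leq\mathcal{V}^2\bar N^2(1-x^2).
\end{equation}
This is Eq.~(\ref{rate}), and Eq.~(\ref{main}) follows.

\subsection{Gates that reach the limit}\label{sec03D}
Two known gates attain Eq.~(\ref{main}) in the limit of fast pulses. In both, a $\pi$ pulse takes the state $|1\rangle$ of each atom to a Rydberg state, the atoms wait, and a second $\pi$ pulse returns them. During the wait $\bar N=(0+1+1+2)/4=1$, so $T_R$ equals the waiting time.

With an energy shift, a wait $\theta/V$ gives a gate of angle $\theta$~\cite{Jaksch2000}. With an exact F\"orster resonance, a wait $\pi/V$ drives the full cycle $|r_1r_2\rangle\rightarrow-i|r_3r_4\rangle\rightarrow-|r_1r_2\rangle$ and gives a C$_{\text{Z}}$ gate (see Sec.~IV\,C of Ref.~\cite{Shi2022}). Thus
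\begin{equation}
\eta_{\min}=\pi
\end{equation}
for the C$_{\text{Z}}$ gate in both cases, and $\eta_{\min}=\theta$ for every angle in the case of an energy shift.

The combination $\sqrt{W^2+J^2}$ cannot be improved either. Let $|rr\rangle$ have a shift $W$ and couple with strength $J$ to one partner state of energy $-W$. The two pair eigenvalues are then $\pm\mathcal{V}$, and a wait $\pi/\mathcal{V}$ gives a C$_{\text{Z}}$ gate.

\section{Gate fidelity in the presence of Rydberg-state decay}\label{sec04}
Equation~(\ref{main}) concerns gates that are exact in the absence of decay. A protocol might instead accept a rotation error in return for less decay, or exploit the damping itself. We now show that neither changes the leading coefficient.

We treat decay as loss and replace $\hat H$ by $\hat H-i\hat\Gamma/2$, where
\begin{equation}
\hat\Gamma=(\hat\Gamma_{\text{A}}+\hat\Gamma_{\text{B}})\oplus\hat\Gamma_{\text{p}},\qquad \hat\Gamma_{\text{A(B)}}\geq\hat n_{\text{A(B)}}/\tau,\qquad \hat\Gamma_{\text{p}}\geq2/\tau.
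\end{equation}
Thus $\tau$ is now the longest lifetime among the Rydberg states involved. Let $\mathscr{U}$ be the $4\times4$ block of the evolution operator on the qubit space, and let $U$ be a target controlled-phase gate of angle $\theta$. The average fidelity is~\cite{Pedersen2007}
\begin{equation}
\mathcal{F}=\frac{1}{20}\left[|\text{Tr}(U^\dag\mathscr{U})|^2+\text{Tr}(\mathscr{U}^\dag\mathscr{U})\right].
\end{equation}
With $\gamma=1/(\mathcal{V}\tau)$, {\it every protocol obeys}
\begin{equation}
1-\mathcal{F}\geq\frac14\left[1-e^{-4\gamma I(\theta)+5\pi^2\gamma^2}\right],\label{fidelity}
\end{equation}
where
\begin{equation}
I(\theta)=\int_0^\theta\frac{d\varphi}{1+2\gamma\tan(\varphi/2)}=\frac{\theta+4\gamma\ln[\cos(\theta/2)+2\gamma\sin(\theta/2)]}{1+4\gamma^2}.
\end{equation}
To prove this, we first bound the loss needed to reach a given $\varphi$, and then include the rotation error.

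\subsection{Population loss}
Let $S_{jk}$ be the survival probability of the input $|jk\rangle$. In this section $|\psi_{jk}\rangle$ denotes the surviving state normalized to 1, and $x$, $\varphi$, and $\bar N$ are built from these states. Set $\bar\Gamma=\frac14\sum_{j,k}\langle\psi_{jk}|\hat\Gamma|\psi_{jk}\rangle$. Then $\bar N\leq\tau\bar\Gamma$ and $\prod_{j,k}S_{jk}=\exp(-4\int_0^T\bar\Gamma dt)$.

The Hamiltonian part of $\dot x$ still obeys Eq.~(\ref{rate}), since the orthogonality of the four states was never used. Damping and normalization add to $\dot x$ the term
\begin{equation}
2\bar\Gamma x-\text{Re}\langle\Phi'|\hat\Gamma_4|\Phi\rangle,
\end{equation}
where $\hat\Gamma_4\geq0$ is the sum of the single-atom decay operators of the four copies. Since $\|u_{jk}\|\leq1$,
\begin{equation}
\text{Re}\langle\Phi'|\hat\Gamma_4|\Phi\rangle\leq\frac12\left(\langle\Phi|\hat\Gamma_4|\Phi\rangle+\langle\Phi'|\hat\Gamma_4|\Phi'\rangle\right)\leq2\bar\Gamma.
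\end{equation}
Hence $-\dot x\leq(\bar\Gamma/\gamma)\sin\varphi+2\bar\Gamma(1-\cos\varphi)$. For $0<\varphi<\pi$ this reads $\gamma\dot\varphi\leq\bar\Gamma[1+2\gamma\tan(\varphi/2)]$. Integrating as for Eq.~(\ref{main}), we get
\begin{equation}
\prod_{j,k}S_{jk}\leq e^{-4\gamma I(\varphi(T))}.\label{survival}
\end{equation}

\subsection{Rotation error}
Equation~(\ref{fidelity}) is trivial for $\mathcal{F}\leq3/4$, so assume $\mathcal{F}>3/4$. Choose the global phase of $U$ so that $\text{Tr}(U^\dag\mathscr{U})\geq0$. For unit vectors we use the spherical distance $\arccos\text{Re}\langle\cdot|\cdot\rangle$. Let $\vartheta_{jk}$ be the distance between $|\psi_{jk}(T)\rangle$ and $U|jk\rangle$, and let $\delta=\sum_{j,k}\vartheta_{jk}$.

Complete $|\Phi\rangle$ and $|\Phi'\rangle$ to unit vectors by adding components along two new orthogonal directions, one for each. Their distance is $\varphi(T)$. Their distances from the corresponding ideal vectors equal those of $|\psi_{00}\rangle|\psi_{11}\rangle$ and $|\psi_{01}\rangle|\psi_{10}\rangle$ from their ideal values, and so are at most $\vartheta_{00}+\vartheta_{11}$ and $\vartheta_{01}+\vartheta_{10}$. The two ideal vectors are a distance $\theta$ apart, so $\varphi(T)\geq\theta-\delta$. Since $0\leq I'\leq1$,
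\begin{equation}
I(\varphi(T))\geq I(\theta)-\delta.\label{triangle}
\end{equation}

Next, $\text{Tr}(U^\dag\mathscr{U})=\sum_{j,k}\sqrt{S_{jk}}\cos\vartheta_{jk}$ and $\text{Tr}(\mathscr{U}^\dag\mathscr{U})\leq\sum_{j,k}S_{jk}$. Each $\vartheta_{jk}$ is below $\pi/2$, because otherwise $\mathcal{F}\leq13/20$. The Cauchy--Schwarz inequality gives
\begin{equation}
\mathcal{F}\leq\frac14\sum_{j,k}g_{jk},\qquad g_{jk}=S_{jk}\left(1-\frac45\sin^2\vartheta_{jk}\right)\leq S_{jk}\,e^{-16\vartheta_{jk}^2/(5\pi^2)},
\end{equation}
where we used $\sin\vartheta\geq2\vartheta/\pi$.

Because $0\leq g_{jk}\leq1$, we have $\prod g_{jk}\geq1-\sum(1-g_{jk})\geq4\mathcal{F}-3$. Combining this with Eqs.~(\ref{survival}) and~(\ref{triangle}) and with $\sum\vartheta_{jk}^2\geq\delta^2/4$ gives
\begin{equation}
-\ln(4\mathcal{F}-3)\geq4\gamma I(\theta)-4\gamma\delta+\frac{4\delta^2}{5\pi^2}\geq4\gamma I(\theta)-5\pi^2\gamma^2.
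\end{equation}
This is Eq.~(\ref{fidelity}).

\subsection{The largest fidelity of a C$_{\text{Z}}$ gate}
For $\theta=\pi$, Eq.~(\ref{fidelity}) gives $1-\mathcal{F}\geq\pi\gamma-O(\gamma^2|\ln\gamma|)$. When all Rydberg states have lifetime $\tau$, the gates of Sec.~\ref{sec03D} have $1-\mathcal{F}=\pi\gamma+O(\gamma^2)$. For those interactions, the supremum of the fidelity over all protocols is therefore
\begin{equation}
\mathcal{F}_{\max}=1-\frac{\pi}{\mathcal{V}\tau}+O\!\left[\frac{\ln(\mathcal{V}\tau)}{(\mathcal{V}\tau)^2}\right].\label{Fmax}
\end{equation}

The correction is small in practice: for $\mathcal{V}\tau\geq10^4$, Eq.~(\ref{fidelity}) gives $1-\mathcal{F}>3.13/(\mathcal{V}\tau)$. For example, no protocol can reach the fidelity $99.995\%$ singled out in Ref.~\cite{Shi2022} unless $\mathcal{V}\tau>6.2\times10^4$. With fast pulses, $\mathcal{V}\tau=6.3\times10^4$ is enough. For $\tau=330~\mu$s, this threshold is $\mathcal{V}/(2\pi)\approx30$~MHz.

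\section{Rydberg gates by addressing both pair states of a F\"orster resonance}\label{sec05}
Suppose now that the fields address all four levels in $V|r_1r_2\rangle\langle r_3r_4|+\text{H.c.}$, as in Ref.~\cite{Norrell2026}. Identify $(|r_1\rangle,|r_3\rangle)$ with the states $(\uparrow,\downarrow)$ of a pseudospin in atom A, and $(|r_2\rangle,|r_4\rangle)$ with $(\downarrow,\uparrow)$ in atom B. In terms of the Pauli operators $X,Y,Z$ of these pseudospins,
\begin{equation}
\hat W=\frac V2\left(X_{\text{A}}X_{\text{B}}+Y_{\text{A}}Y_{\text{B}}\right),\qquad\hat J=0.\label{XY}
\end{equation}
We allow the Rydberg space of each atom to be the product of its pseudospin and a spectator on which $\hat W$ does not act. The nuclear spin is such a spectator when the hyperfine coupling in the Rydberg levels is negligible.

\subsection{A stronger lower bound}
Equation~(\ref{XY}) has $W=2V$, so Eq.~(\ref{main}) reproduces the value $\pi/2$ of Ref.~\cite{Norrell2026} for the C$_{\text{Z}}$ gate. However, $W$ entered our proof only through Eq.~(\ref{Kbound}). Appendix~\ref{appA} shows that, for Eq.~(\ref{XY}), this inequality holds with $W$ replaced by $\sqrt{3/2}\,V$. Therefore
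\begin{equation}
T_R\geq\sqrt{\frac23}\,\frac{\theta}{V},\label{ranktwo}
\end{equation}
and Eq.~(\ref{fidelity}) holds with $\mathcal{V}=\sqrt{3/2}\,V$.

A C$_{\text{Z}}$ gate thus needs $\eta\geq\pi\sqrt{2/3}\approx2.565$. The coefficient $\pi/2$ of the $\sqrt{i\text{SWAP}}$ gate is out of its reach.

\subsection{A C$_{\text{Z}}$ gate with $\eta<\pi$}
The term $X_{\text{A}}X_{\text{B}}$ alone produces a C$_{\text{Z}}$ gate in a time $\pi/(2V)$ with $\bar N=2$, which gives $\eta=\pi$. We now use the other term of Eq.~(\ref{XY}) to add a geometric phase at the same time.

Two earlier ideas are behind this construction. Vidal and Cirac~\cite{Vidal2002} showed that both terms can contribute to a controlled phase if the two parties already share an entangled pair. Conditional closed loops are the basis of geometric gates in trapped ions~\cite{Sorensen2000}. In the gate below no entanglement is supplied beforehand, and none is left in the pseudospins afterward.

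{\it Available Hamiltonians.--} Let each atom have a two-level spectator, and take all single-atom pulses to be fast. First, map the qubit state $|j\rangle$ of each atom to the Rydberg state $|j\rangle|+\rangle$. Here $j$ is stored in the spectator, and $|\pm\rangle=(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$.

Next, place a period of free evolution between a pseudospin rotation and its inverse. This replaces $(X,Y)$ of that atom by any desired pair of anticommuting Pauli operators, with any signs. The rotation may depend on the spectator of the same atom. For the input $|jk\rangle$, put $\zeta=(-1)^j(-1)^k$. We can then realize each of the Hamiltonians
\begin{equation}
\frac V2\left(\zeta X_{\text{A}}X_{\text{B}}\mp Y_{\text{A}}Z_{\text{B}}\right),\qquad \frac V2\left(\zeta X_{\text{A}}X_{\text{B}}\pm\zeta Z_{\text{A}}Z_{\text{B}}\right).
\end{equation}
They preserve the span of $|{++}\rangle$ and $|{--}\rangle$. Let $\sigma_{x,y,z}$ be the Pauli operators of this two-level system, with $|{++}\rangle$ at the north pole. On it, $X_{\text{A}}X_{\text{B}}=1$, $Z_{\text{A}}Z_{\text{B}}=\sigma_x$, and $Y_{\text{A}}Z_{\text{B}}=-\sigma_y$.

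{\it The sequence.--} Apply in turn
\begin{equation}
\frac V2(\zeta+\sigma_y),\qquad\frac V2(\zeta+\zeta\sigma_x),\qquad\frac V2(\zeta-\sigma_y),\qquad\frac V2(\zeta-\zeta\sigma_x)
\end{equation}
for the times $a/V$, $b/V$, $b/V$, and $a/V$, where $\tan a=\sin b$ and $a,b\in(0,\pi/2)$. With $\hat R_m(\phi)=e^{-i\phi\sigma_m/2}$, the evolution operator is $e^{-i\zeta(a+b)}\hat L_\zeta$, where
\begin{equation}
\hat L_\zeta=\hat R_x(-\zeta a)\hat R_y(-b)\hat R_x(\zeta b)\hat R_y(a).
\end{equation}
For $\zeta=1$, the four rotations move the north pole along the closed path
\begin{equation}
(0,0,1)\rightarrow(\sin a,0,\cos a)\rightarrow\cos a\,(\sin b,-\sin b,\cos b)\rightarrow(0,-\sin a,\cos a)\rightarrow(0,0,1).
\end{equation}
So $\hat L_1$ is a rotation about the $z$ axis. The same four rotations take $(0,1,0)$ to $(-\sin^2b,\ \cos b/\cos a,\ 0)$, and $\hat L_1$ tends continuously to the identity as $b\rightarrow0$. It follows that
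\begin{equation}
\hat L_1=\hat R_z(\chi),\qquad\chi=\arcsin(\sin^2b).
\end{equation}
For the other sign, $\hat L_{-1}=\sigma_y\hat L_1\sigma_y=\hat R_z(-\chi)$.

The pseudospins therefore return to $|{++}\rangle$ for every input. Undoing the initial excitation leaves
\begin{equation}
|jk\rangle\rightarrow e^{-i\zeta(a+b+\chi/2)}|jk\rangle.
\end{equation}
This is a C$_{\text{Z}}$ gate, up to single-qubit phases, when
\begin{equation}
\arctan(\sin b)+b+\frac12\arcsin(\sin^2b)=\frac\pi4.
\end{equation}
The left side increases from $0$ to $\pi$ as $b$ goes from $0$ to $\pi/2$, so there is exactly one solution. It is $(a,b,\chi)\approx(0.348,\,0.371,\,0.132)$.

Both atoms stay in Rydberg states for a time $2(a+b)/V$, so
\begin{equation}
\eta=4(a+b)=\pi-2\chi\approx2.878.
\end{equation}
This is about $8\%$ below the minimum allowed by Eq.~(\ref{main}) when only one pair state is addressed, and about $12\%$ above the lower bound of Eq.~(\ref{ranktwo}).

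\section{Challenges}\label{sec06}
\subsection{Approaching the limits}
The lower bounds hold at every Rabi frequency, but the gates in Secs.~\ref{sec03D} and~\ref{sec05} assume pulses that are fast compared to $1/V$. They are also sensitive to fluctuations of the atomic spacing. The limits are thus most relevant to gates between distant atoms, where $V$ is small. Deep in the blockade regime the available Rabi frequency is the stronger restriction~\cite{Zhao2026}, and the exact minimum of $T_R$ between these two regimes remains unknown.

The gate in Sec.~\ref{sec05} also requires fast control of four Rydberg sublevels in each atom. We have not analyzed its implementation in a specific atomic species.

\subsection{Other gates and other resources}
For two addressed pair states, $\eta_{\min}$ is determined only within the interval in Table~\ref{table1}. We have not determined the minimal Rydberg time of three-qubit gates, or of two-qubit gates that are not locally equivalent to a controlled phase.

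Our model excludes measurement with feedforward, mediator atoms, and auxiliary entanglement that is supplied before the gate or discarded after it. Finally, Eq.~(\ref{fidelity}) counts every decay event as a loss. It does not bound fidelities that are postselected on survival or that include population returned to the qubit space by decay. Equations~(\ref{main}) and~(\ref{ranktwo}) do not depend on the decay model.

\section{Conclusions}\label{sec07}
A controlled-phase gate of angle $\theta$ between two coherently driven atoms requires a Rydberg time of at least $\theta/\mathcal{V}$, whatever the pulses and auxiliary levels. For an energy shift, and for a F\"orster resonance with one addressed pair state, the smallest C$_{\text{Z}}$ error is therefore $\pi/(V\tau)$ to leading order. At a given $V\tau$, no blockade, antiblockade, dark-state, or shaped-pulse protocol with these interactions can improve on that coefficient. Addressing both pair states of a F\"orster resonance does allow an improvement: with spectator spins the coefficient can be lowered to about $2.88$, but never below $\pi\sqrt{2/3}$.

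\appendix
\section{Bound on $\hat K$ for the F\"orster interaction}\label{appA}
We show that $\|\hat K\Phi_s\|^2\leq\frac32V^2\ell_s\|\Phi_s\|^2$ for Eq.~(\ref{XY}). Conjugation by $Z$ on A$_1$ and B$_1$ removes the minus signs in $\hat K$ and preserves the product form of $|\Phi_s\rangle$. After it,
\begin{equation}
\hat K=V\left(\hat S_{\text{A}}^+\hat S_{\text{B}}^-+\hat S_{\text{A}}^-\hat S_{\text{B}}^+\right),
\end{equation}
where $\hat S_{\text{A}}$ and $\hat S_{\text{B}}$ are the total pseudospins of the excited A and B copies. The norm of $\hat K$ is $0$, $V$, and $\sqrt2V$ for $\ell_s=0$, 1, and 2, which settles these cases.

For $\ell_s=4$, $\hat K$ vanishes unless both total spins are 1. Use the basis $|m_{\text{A}},m_{\text{B}}\rangle$ of the two triplets, and let $M=m_{\text{A}}+m_{\text{B}}$. For $M=\pm2$ we have $\hat K=0$, and for $M=\pm1$ we have $\hat K^2=4V^2$. For $M=0$, $\hat K$ couples $|0,0\rangle$ to $|G\rangle=(|1,-1\rangle+|{-1},1\rangle)/\sqrt2$ with strength $2\sqrt2V$ and annihilates the third state. Hence
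\begin{equation}
\hat K^2/V^2\leq8|0,0\rangle\langle0,0|+8|G\rangle\langle G|+4\hat\Pi,
\end{equation}
where $\hat\Pi$ projects onto all four-spin states with $M=\pm1$.

Normalize $|\Phi_s\rangle$ and trace out the spectators. The result is a product $\rho_0\otimes\rho_1$ of states of the pairs A$_0$B$_0$ and A$_1$B$_1$. Let $h_0$ and $h_1$ be the probabilities that the two pseudospins within the respective pair are antiparallel. The three projectors have the following expectation values.
\begin{itemize}
\item[(i)] Across the two pairs, $|0,0\rangle$ is maximally entangled with Schmidt rank 4. Its population in a product state is at most $1/4$.
\item[(ii)] The state $|G\rangle$ is maximally entangled with Schmidt rank 2, within the subspace in which both pairs are antiparallel. Its population is at most $h_0h_1/2$.
\item[(iii)] The condition $M=\pm1$ means that exactly one pair is antiparallel. This has probability $h_0+h_1-2h_0h_1$.
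\end{itemize}
Adding the three terms gives
\begin{equation}
\langle\hat K^2\rangle/V^2\leq2+4(h_0+h_1-h_0h_1)=6-4(1-h_0)(1-h_1)\leq6=\tfrac32\ell_s,
\end{equation}
as required.

\end{document}
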